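\documentclass[10pt]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[left=2.5cm,right=2.5cm,top=2.75cm,bottom=2.75cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\sLap}{(-\Delta)^s}
\newcommand{\Ds}{\mathbb{D}_s^2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}_s}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[A critical dimension for a nonlocal ``gradient square'' term]{A critical dimension for fractional Laplacian problems with a nonlocal ``gradient square'' term}
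\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $s\in(1/2,1)$, we study the equation
\[ \sLap u=\mu(x)\,\Ds(u)+g(x),\qquad \Ds(u)(x)=\frac{a_{N,s}}{2}\int_{\RN}\frac{|u(x)-u(y)|^2}{|x-y|^{N+2s}}\,dy, \]
with $\mu$ continuous and positive, and with no smallness condition on $u$ or $g$. We show that it has a finite critical dimension $N_*(s)$, which is of exact order $1/(1-s)$ as $s\to1$. For $N<N_*(s)$, the Liouville theorem and maximal $L^q$-regularity hold, and the solutions of the Dirichlet problem are a priori bounded. For $N\ge N_*(s)$, the Liouville theorem and maximal regularity fail, although both hold in every dimension when $s=1$. As an application, for $s$ close to $1$ we find two solutions of the Dirichlet problem in balls and annuli, also in cases where the local problem has only one.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{S1}

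Elliptic equations with quadratic growth in the gradient arise in stochastic control, in models of growing interfaces and in the theory of harmonic maps. The model equation $-\Delta u=|\nabla u|^2+g$ becomes linear in the unknown $e^u$, and for this reason its basic properties do not depend on the dimension. If $g\equiv0$, its entire solutions are constant. If $g\in L^q$ with $q>N/2$, then $\Delta u$ and $|\nabla u|^2$ are separately estimated in $L^q$. The first fact is a case of the Liouville theorem of Lions \cite{Lions}, and the second is a case of his maximal regularity conjecture, see \cite{CG,CV}.

\medbreak
The aim of this paper is to decide whether these properties survive in the nonlocal setting. Let $K(z)=a_{N,s}|z|^{-N-2s}$, normalized so that $\sLap$ has symbol $|\xi|^{2s}$, and set
\[ \sLap u(x)=\textup{p.v.}\int_{\RN}(u(x)-u(y))K(x-y)\,dy,\qquad \Ds(u)(x)=\frac12\int_{\RN}(u(x)-u(y))^2K(x-y)\,dy. \]
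Thus $\Ds(u)=u\sLap u-\frac12\sLap(u^2)$. This is the term that replaces $|\nabla u|^2$ in the equation of fractional harmonic maps into spheres \cite{CD,MS}. We consider the equation
\begin{equation}\label{E}\tag{$E$}
\sLap u=\Ds(u)\quad\textup{in }\RN,
\end{equation}
and the Dirichlet problem
\begin{equation}\label{P}\tag{$P_\lambda$}
\left\{\begin{aligned}
\sLap u&=c(x)u+\mu(x)\,\Ds(u)+\lambda f(x),&&\textup{in }\Omega,\\
u&=0,&&\textup{in }\RN\setminus\Omega,
\end{aligned}\right.
\end{equation}
under the assumption
\begin{equation}\label{A1}\tag{$A_1$}
\left\{\begin{aligned}
&\Omega\subset\RN,\ N\ge2,\textup{ is a bounded Lipschitz domain, and } s\in(1/2,1),\\
&c\in L^\infty(\Omega),\quad \mu\in\mathcal C(\overline\Omega)\textup{ with }\mu\ge\mu_1>0,\\
&f\in L^m(\Omega)\textup{ for some }N/2s<m<\infty.
\end{aligned}\right.
\end{equation}

Problem \eqref{P} was introduced by Abdellaoui and Fern\'andez \cite{AF}. For $c\equiv0$ they obtained a solution for small $\lambda$ by a fixed point argument, and non-existence for large $\lambda$ when $f^+\not\equiv0$. With Leonori and Younes \cite{AFLY}, they extended the existence theory to all $s\in(0,1)$ and corrected the linear estimates it relies on. Caffarelli and D\'avila \cite{CD} proved regularity for systems with this growth, under a smallness condition on the solution. For fractional equations containing the \emph{local} gradient, Liouville theorems are due to Biswas, Quaas and Topp \cite{BQT}.

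\medbreak
To our knowledge, neither a Liouville theorem for \eqref{E} nor an a priori estimate for large solutions of \eqref{P} was available. There is no chain rule, and hence no linearizing change of variable. The inequality $|D^2u|^2\ge(\Delta u)^2/N$, on which the Bernstein method rests, has no fractional counterpart \cite{SWZ}. Finally, \eqref{E} reads
\begin{equation}\label{phi}
\textup{p.v.}\int_{\RN}\phi\big(u(x)-u(y)\big)K(x-y)\,dy=0,\qquad \phi(\delta):=\delta-\frac{\delta^2}{2},
\end{equation}
and $\phi$ is not monotone, so that comparison arguments break down for solutions of large oscillation.

\medbreak
We use the following notion of solution. Here $\cL$ is the space $L^2(\RN,(1+|x|)^{-N-2s}dx)$.

\begin{definition}
Let $\Omega\subset\RN$ be open. We say that $u\in\cL$ is a \emph{regular solution} of
\begin{equation}\label{eq}
\sLap u=\mu(x)\,\Ds(u)+g(x)\quad\textup{in }\Omega
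\end{equation}
if $\Ds(u)\in L^q_{\rm loc}(\Omega)$ for some $q>\max\{1,N/2s\}$ and \eqref{eq} holds in the sense of distributions.
\end{definition}

The solutions constructed in \cite{AF} are of this type. Some restriction is needed: for $N\ge2$, a suitable negative multiple of $\log|x|$ solves \eqref{E}, and its ``gradient square'' is a multiple of $|x|^{-2s}$.

\medbreak
Our first main result shows that the Liouville property depends on the dimension.

\begin{theorem}\label{T1}
For every $s\in(1/2,1)$ there exists an integer $N_*(s)\ge2$ such that \eqref{E} has a non-constant regular solution if and only if $N\ge N_*(s)$. Moreover, there are absolute constants $c_0,C_0>0$ such that:
\begin{itemize}
\item[1)] If $(1-s)N\le c_0$, every regular solution of \eqref{E} is constant.
\item[2)] If $(2s-1)(1-s)N^s\ge C_0$, then \eqref{E} has a smooth radially decreasing solution $U$ with
\begin{equation}\label{U}
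\frac{A|x|}{1+|x|^2}\le|\nabla U(x)|\le\frac{3A|x|}{1+|x|^2},
\end{equation}
where $A=A(s)$ is comparable to $1/(1-s)$.
\end{itemize}
In particular, there is an absolute constant $C$ such that
\[ \frac{c_0}{1-s}<N_*(s)\le\frac{C}{1-s},\qquad\forall\ s\in[3/4,1). \]
\end{theorem}

\begin{remark} $ $
\begin{itemize}
\item[a)] In 1), no growth condition is imposed other than $u\in\cL$, which is needed to define $\Ds(u)$.
\item[b)] The solution $U$ attains its maximum. Thus even the strong maximum principle fails for \eqref{E}.
\end{itemize}
\end{remark}

The same dimension is the exact threshold for the nonlinear Calder\'on--Zygmund estimate.

\begin{theorem}\label{T2}
Let $s\in(1/2,1)$, $N\ge2$ and $N/2s<q\le\infty$.
\begin{itemize}
\item[1)] Assume $N<N_*(s)$. Let $\mu\in\mathcal C(\overline{B_2})$ be positive and $\|g\|_{L^q(B_2)}\le M$. Then every regular solution of \eqref{eq} in $B_2$ satisfies
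\begin{equation}\label{max}
\|\sLap u\|_{L^q(B_1)}+\|\Ds(u)\|_{L^q(B_1)}+[u]_{\mathcal C^{0,\alpha}(B_1)}\le C.
\end{equation}
Here $\alpha=\alpha(N,s,q)>0$, with $\alpha=1$ if $q=\infty$. The constant $C$ depends only on $N,s,q,M$, on positive lower and upper bounds for $\mu$, and on a modulus of continuity of $\mu$.
\item[2)] If $N\ge N_*(s)$, then \eqref{max} fails, even for smooth solutions with $\mu\equiv1$ and $g\equiv0$.
\end{itemize}
\end{theorem}

The constant in \eqref{max} does not depend on $u$ at all, not even through its values outside $B_2$. This gives a priori bounds for the Dirichlet problem.

\begin{theorem}\label{T3}
Assume that \eqref{A1} holds.
\begin{itemize}
\item[1)] If $N<N_*(s)$ and $\|\lambda f\|_{L^m(\Omega)}\le M$, then every bounded regular solution of \eqref{P} satisfies $\|u\|_\infty\le C(s,m,M,\Omega,\mu,\|c\|_\infty)$.
\item[2)] If $(2s-1)(1-s)N^s\ge C_0$, there exist $u_k\in\mathcal C_0^\infty(\Omega)$ such that $\|u_k\|_\infty\to\infty$, while $\sLap u_k-\Ds(u_k)$ is bounded in $L^q(\Omega)$ for every $q<\infty$.
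\end{itemize}
\end{theorem}

Next, we turn to the set of solutions of \eqref{P}. In the local case, bounded solutions are unique if $c\le0$ \cite{ACJT1}, and they exist for all $\lambda$ if $c$ is bounded above by a negative constant \cite{BMP}. If $c\gneqq0$ and the data are small, there are at least two \cite{JS,ACJT2}. In \cite[Section 7.2]{AF} it is asked whether each of these three facts holds for \eqref{P}.

\begin{theorem}\label{T4}
There is an absolute constant $s_0\in(3/4,1)$ with the following property. Assume \eqref{A1} with $s\ge s_0$, and let $\Omega$ be either a ball with $N<N_*(s)$, or an annulus in any dimension. Suppose that $c,\mu,f$ are radial and bounded, and that $0$ is not a Dirichlet eigenvalue of $\sLap-c$. Then there exists $\lambda^*>0$ such that, for all $|\lambda|\le\lambda^*$, \eqref{P} has at least two regular solutions. They belong to $H^s(\RN)\cap\mathcal C^{0,\theta}(\RN)$ for every $\theta<s$.
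\end{theorem}

\begin{prop}\label{P5}
Assume \eqref{A1} and $f^+\not\equiv0$. Then there exists $\lambda^{**}$ such that, for $\lambda>\lambda^{**}$, \eqref{P} has no distributional solution $u\in\cL$ with $\Ds(u)\in L^1_{\rm loc}(\Omega)$.
\end{prop}

\begin{remark} $ $
\begin{itemize}
\item[a)] The eigenvalue condition holds if $\|c^+\|_\infty$ is smaller than the first eigenvalue of $\sLap$. Hence uniqueness for $c\le0$ is false. It fails even for $c\equiv f\equiv0$ and $\mu\equiv1$.
\item[b)] Proposition \ref{P5}, a small addition to \cite[Theorem 1.2]{AF}, gives a negative answer to the second question.
\item[c)] Theorem \ref{T4} gives a positive answer to the third question for radial data and $s\ge s_0$. We do not settle it in general domains.
\end{itemize}
\end{remark}

Let us describe the proof of Theorem \ref{T1}. In low dimension, we derive heat semigroup estimates with explicit dependence on $N$. They show that, after a slight regularization, an entire solution solves a \emph{local} equation $-\Delta v=|\nabla v|^2+V$, where $V$ oscillates by about $(1-s)N$ over distances of order $N$. A semiconvexity estimate then carries the maximal slope of $v$ from microscopic distances up to distances of order $N$, where the slope is known to be small.

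In high dimension, $\sLap$ acts on functions of $|x|^2$ almost like a one-sided derivative of order $s$. The one-sided equation is invariant under translations of the variable $|x|^2$, and these turn its singular solution $-A\log|x|^2$ into the smooth solution $-A\log(1+|x|^2)$. We show that the linearization at this solution is a convolution operator with non-vanishing symbol, and we perturb.

\medbreak
The paper is organized as follows. Section \ref{S2} collects basic estimates, and Section \ref{S3} contains a blow-up result. Theorem \ref{T1} is proved in Section \ref{S4}, and Theorems \ref{T2} and \ref{T3} in Section \ref{S5}. Section \ref{S6} deals with Theorem \ref{T4} and Proposition \ref{P5}. Section \ref{S7} lists some remarks and open problems.

\bigbreak
\noindent\textbf{Notation.}
\begin{enumerate}{\small
\item[1)] $B_R=B_R(0)$, $(u)_B$ is the mean value of $u$ on $B$, and $d(x)=\operatorname{dist}(x,\partial\Omega)$.
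\item[2)] $\Gamma$ is Euler's function, $H^{t,q}$ is the Bessel potential space and $W^{t,q}$ is the Sobolev--Slobodeckij space.
\item[3)] $P_t=e^{t\Delta}$ has kernel $p_t$, and $Y_t$ is a Gaussian vector with density $p_t$, so that $P_tu(x)=\E\,u(x+Y_t)$.
\item[4)] $\nu(dt)=\frac{s}{\Gamma(1-s)}t^{-1-s}dt$ on $(0,\infty)$. Thus $K=\int p_t\,\nu(dt)$ and $\int_0^Tt\,\nu(dt)=\frac{s}{\Gamma(2-s)}T^{1-s}$.}
\end{enumerate}

\section{Functional setting and useful tools}\label{S2}

Throughout the paper $s\in(1/2,1)$. We set $\mathcal E(\varphi)=\int_{\RN}\Ds(\varphi)\,dx=\|(-\Delta)^{s/2}\varphi\|_2^2$. Our first lemma comes from the proof of \cite[Theorem 1.2]{AF}.

\begin{lemma}\label{energy}
Let $u\in\cL$, with $\Ds(u)\in L^1_{\rm loc}(\Omega)$, be a distributional solution of \eqref{eq}, where $\mu\ge\mu_1>0$ is bounded and $g\in L^1_{\rm loc}(\Omega)$. Then
\[ \frac{\mu_1}{2}\int\Ds(u)\varphi^2\,dx+\int g\varphi^2\,dx\le\frac{2}{\mu_1}\mathcal E(\varphi),\qquad\forall\ \varphi\in\mathcal C_0^\infty(\Omega). \]
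\end{lemma}

\begin{proof}
We test with $\varphi^2$ and use $(\varphi(x)+\varphi(y))^2\le2\varphi(x)^2+2\varphi(y)^2$. This gives
\[ \int(\mu\Ds(u)+g)\varphi^2=\frac12\iint(u(x)-u(y))(\varphi^2(x)-\varphi^2(y))K(x-y)\le2\Big(\int\Ds(u)\varphi^2\Big)^{1/2}\mathcal E(\varphi)^{1/2}, \]
and Young's inequality concludes the proof.
\end{proof}

The ``gradient square'' controls the tails of $u$. Indeed, $|x-y|\le R+|y|$ for $x\in B_R$, so that Jensen's inequality gives
\begin{equation}\label{tail}
\int_{\RN}\frac{|u(y)-(u)_{B_R}|^2}{(R+|y|)^{N+2s}}\,dy\le\frac{C}{R^N}\int_{B_R}\Ds(u)\,dx.
\end{equation}

From now on in this section $N\ge2$. We recall the interior estimates for $\sLap u=h$ in $B_2$. They follow by writing $u$ as the Riesz potential of a truncation of $h$ plus a function that is $s$-harmonic near $\overline{B_1}$, see \cite{Silvestre,Stein}. For $1<q<\infty$,
\begin{equation}\label{CZ}
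\|u\|_{H^{2s,q}(B_1)}\le C\big(\|h\|_{L^q(B_2)}+\|u\|_{\cL}\big).
\end{equation}
Likewise, for $\beta\ge0$ and $\beta'<\beta+2s$, the $\mathcal C^{\beta'}(B_1)$ norm of $u$ is bounded by $C(\|h\|_{\mathcal C^\beta(B_2)}+\|u\|_{\cL})$, where $\mathcal C^0$ stands for $L^\infty$.

On the other hand, H\"older's inequality yields, for $s<t<1$ and $1\le p\le\infty$,
\begin{equation}\label{DW}
\|\Ds(w)\|_{L^p(B_{1/2})}\le C\big(\|w\|^2_{W^{t,2p}(B_1)}+\|w\|^2_{\cL}\big).
\end{equation}
Let $q>N/2s$ and $p\ge q$. By the Sobolev embeddings, $H^{2s,q}(B_1)$ is compactly contained in $\mathcal C^{0,\alpha}(\overline{B_1})$ for some $\alpha>0$. It is also compactly contained in $W^{t,2p}(B_1)$ for some $t>s$, provided that
\begin{equation}\label{gain}
2s-\frac Np<2\Big(2s-\frac Nq\Big).
\end{equation}
In particular, $p=q$ is admissible.

\begin{lemma}\label{boot}
Let $N/2s<q_0\le q\le\infty$, and let $u$ solve \eqref{eq} in $B_2$ with
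\[ \|\Ds(u)\|_{L^{q_0}(B_2)}+\|g\|_{L^q(B_2)}+\|\mu\|_\infty\le M. \]
Then \eqref{max} holds with $C=C(N,s,q_0,q,M)$. If $\mu$ is constant and $g\equiv0$, then $u$ is smooth in $B_2$, and each derivative of $u$ of positive order is bounded in $B_1$ in terms of $M$.
\end{lemma}

\begin{proof}
After subtracting a constant, $\|u\|_{\cL}\le C$ by \eqref{tail}. By \eqref{CZ} and \eqref{DW}, a bound for $\Ds(u)$ in $L^{q_0}$ gives a bound in $L^p$ on a smaller ball, whenever $p\geq q_0$ satisfies \eqref{gain} with $q_0$ in place of $q$. The positive number $2s-N/q_0$ is almost doubled in this step, so the exponent $q$ is reached in finitely many steps. The linear estimates then give \eqref{max}.

If $u\in\mathcal C^\beta_{\rm loc}$ for a non-integer $\beta>1$, then $\Ds(u)\in\mathcal C^{\beta-1}_{\rm loc}$. To see this, write $u(x+z)-u(x)=\int_0^1\nabla u(x+\tau z)\cdot z\,d\tau$ for small $z$. Since $2s>1$, the last assertion follows by iteration.
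\end{proof}

\section{A blow-up result}\label{S3}

In this section we show that every failure of \eqref{max} produces an entire solution. The choice of points is the doubling argument of \cite{PQS}. Blow-up methods were applied to maximal regularity for local equations in \cite{CV}.

\begin{prop}\label{blow}
Let $N\ge2$ and $N/2s<q<\infty$. Let $u_k$ be regular solutions of $\sLap u_k=\mu_k\Ds(u_k)+g_k$ in $B_2$. Suppose that the $\mu_k$ are equicontinuous with $0<\mu_1\le\mu_k\le\mu_2$, that $(g_k)$ is bounded in $L^q(B_2)$, and that $\|\Ds(u_k)\|_{L^q(B_1)}\to\infty$.

Then \eqref{E} has a non-constant smooth solution $u$ such that $\Ds(u)$ and all derivatives of $u$ of positive order are bounded. If each $u_k$ is radially symmetric about a point outside $B_2$, then $u$ depends on one variable only.
\end{prop}

\begin{proof}
By Lemma \ref{boot}, $\Ds(u_k)\in L^q_{\rm loc}(B_2)$. Let $\beta=2s-N/q>0$. For $x\in B_{3/2}$, let $r_k(x)$ be the largest $r\le1/4$ such that
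\[ r^\beta\|\Ds(u_k)\|_{L^q(B_r(x))}\le1. \]
Each function $r_k$ is bounded away from zero, and $\inf_{B_1}r_k\to0$ by a covering argument. Choose $x_k\in B_{3/2}$ at which $(3/2-|x|)/r_k(x)$ is at least half of its supremum, and set $\varrho_k=r_k(x_k)$. Then $(3/2-|x_k|)/\varrho_k\to\infty$, and $r_k(x)\ge\varrho_k/4$ whenever $|x-x_k|\le(3/2-|x_k|)/2$.

Let $v_k(y)=u_k(x_k+\varrho_ky)-b_k$, with $b_k$ chosen so that $(v_k)_{B_1}=0$. For large $k$,
\begin{equation}\label{norm}
\|\Ds(v_k)\|_{L^q(B_1)}=1,\qquad\|\Ds(v_k)\|_{L^q(B_{1/4}(y))}\le4^\beta\quad\textup{for }|y|\le R_k,
\end{equation}
where $R_k\to\infty$. The function $v_k$ solves \eqref{eq} in $B_{1/(2\varrho_k)}$, with coefficient $\mu_k(x_k+\varrho_k\,\cdot)$ and with a datum whose $L^q$ norm is at most $C\varrho_k^\beta$. Up to a subsequence, the coefficients converge locally uniformly to a constant $\bar\mu>0$.

We now control the tails. For $1\le R\le1/(4\varrho_k)$, Lemma \ref{energy} gives
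\[ \int_{B_R}\Ds(v_k)\le CR^{N-2s}\big(1+(R\varrho_k)^\beta\big)\le CR^{N-2s}. \]
By \eqref{tail}, $|(v_k)_{B_{2R}}-(v_k)_{B_R}|\le C$. Hence $|(v_k)_{B_R}|\le C\log(2R)$, and \eqref{tail} yields
\begin{equation}\label{tails}
\int_{\RN}\frac{v_k(y)^2}{(R+|y|)^{N+2s}}\,dy\le CR^{-2s}\log^2(2R).
\end{equation}
By \eqref{CZ}, \eqref{norm} and \eqref{tails}, a subsequence converges to some $v$ locally uniformly, in $W^{t,2q}_{\rm loc}$ for some $t>s$, and in $\cL$. Since $|\Ds(v_k)^{1/2}-\Ds(v)^{1/2}|\le\Ds(v_k-v)^{1/2}$, \eqref{DW} shows that $\Ds(v_k)\to\Ds(v)$ in $L^q_{\rm loc}$.

Thus $u=\bar\mu v$ solves \eqref{E}, and $v$ satisfies \eqref{norm} for all $y$. In particular $u$ is not constant, and Lemma \ref{boot} gives the bounds. In the radial case, the centres of symmetry of the $v_k$ tend to infinity, which proves the last assertion.
\end{proof}

\begin{cor}\label{reduce}
Let $N\ge2$. If \eqref{E} has a non-constant regular solution, then it has one such that $\Ds(u)$ and all derivatives of positive order are bounded.
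\end{cor}

\begin{proof}
If $u$ is a non-constant solution, the functions $u_k=u(k\,\cdot)$ solve \eqref{E}, and
\begin{equation}\label{scal}
\|\Ds(u_k)\|_{L^q(B_1)}=k^{2s-N/q}\|\Ds(u)\|_{L^q(B_k)}\to\infty.
\end{equation}
So Proposition \ref{blow} applies.
\end{proof}

For $N=1$, Lemma \ref{energy} gives $\int_{B_R}\Ds(u)\le CR^{1-2s}\to0$, so that \emph{every regular solution of \eqref{E} is constant}. The same then holds for smooth solutions in $\RN$ that depend on one variable.

\section{Proof of Theorem \ref{T1}}\label{S4}

A solution of \eqref{E} in $\RN$ is also a solution in $\R^{N+1}$, because integrating $K$ in one variable gives the kernel in one dimension less. So the dimensions admitting a non-constant solution form a set $\{N\ge N_*(s)\}$ with $2\le N_*(s)\le\infty$. It remains to prove 1) and 2). The final estimate in the theorem then follows because $(1-s)^{-1/s}\le C(1-s)^{-1}$.

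\subsection{The Liouville theorem in low dimension}\label{S41} $ $
\medbreak
We argue by contradiction. Let $u$ be as in Corollary \ref{reduce}, dilated so that $\sup|\nabla u|=1$. We set
\[ \e=1-s,\qquad\eta=\e N,\qquad\ell=\e\log(1/\e),\qquad H=\sLap u=\Ds(u). \]
We assume $\eta\le1/4$, so that $s\ge3/4$, $N\le1/\e$ and $N^\e\le2$. In this subsection, \emph{the constants $C$ and those implicit in $O(\cdot)$ are absolute}. In particular they do not depend on $N$, $s$ or $u$.

With $\delta_t(x)=u(x)-u(x+Y_t)$, we have
\begin{equation}\label{sub}
H=\int_0^\infty\E\delta_t\,\nu(dt)=\frac12\int_0^\infty\E\delta_t^2\,\nu(dt).
\end{equation}
We also use the formula
\begin{equation}\label{rep}
u-P_tu=\int_0^\infty k_t(\tau)P_\tau H\,d\tau,\qquad k_t(\tau):=\frac{\tau^{s-1}-(\tau-t)^{s-1}\mathbf 1_{\tau>t}}{\Gamma(s)}.
\end{equation}
To prove it, fix $x$ and let $w(\tau)=P_\tau u(x)$. Then $w'$ is bounded and decays at least like $\tau^{-1/2}$. By \eqref{sub}, $P_\tau H(x)=-\Gamma(1-s)^{-1}\int_0^\infty w'(\tau+a)a^{-s}da$. Now \eqref{rep} follows from Fubini's theorem, since $\Gamma(1-s)^{-1}\int_0^bk_t(\tau)(b-\tau)^{-s}d\tau=\mathbf 1_{b<t}$.

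The kernel $k_t$ is positive on $(0,t)$ and negative on $(t,\infty)$. Each of the two parts has mass $t^s/\Gamma(1+s)$.

\begin{lemma}\label{large}
If $\eta$ is smaller than an absolute constant, then:
\begin{itemize}
\item[1)] $0\le H\le C$, and $P_tH\le4(N/t)^s$ for all $t>0$.
\item[2)] The function $\omega(t):=\sup_x(\E\delta_t(x)^2)^{1/2}$ is at most $C\sqrt t$ for $t\le1$, at most $Ct$ for $1\le t\le N$, and at most $CN^{3/4}t^{1/4}$ for $t\ge N$.
\item[3)] $|u(x)-u(y)|\le\frac14|x-y|$ whenever $|x-y|\ge C_1N$, where $C_1$ is absolute.
\item[4)] $|\nabla u(x)-\nabla u(y)|\le C|x-y|^{1/4}$ for all $x,y$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Step 1:} \emph{Estimates of Li--Yau type.} By approximation, Lemma \ref{energy} applies to $\varphi=p_t(x-\cdot)^{1/2}$. We have $\|\varphi\|_2=1$ and $\mathcal E(\varphi)\le\|\nabla\varphi\|_2^{2s}=(N/8t)^s$. Hence $P_tH\le4(N/t)^s$.

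Bessel's inequality for the coordinates of $Y_\tau$ gives $\operatorname{Var}u(x+Y_\tau)\ge2\tau|\nabla P_\tau u(x)|^2$. So, by \eqref{sub},
\[ H\ge\int_0^{t/2N}\tau\,|\nabla P_\tau u|^2\,\nu(d\tau). \]
For $\tau\le t/2N$ we have $p_{t-\tau}\le(1-\tau/t)^{-N/2}p_t\le\sqrt2\,p_t$. Therefore
\[ |\nabla P_tu|^2\le P_{t-\tau}|\nabla P_\tau u|^2\le\sqrt2\,P_t|\nabla P_\tau u|^2. \]
Applying $P_t$ to the lower bound for $H$, we obtain $(t/N)^\e|\nabla P_tu|^2\le CP_tH$. That is,
\begin{equation}\label{grad}
|\nabla P_tu|^2\le CN/t.
\end{equation}
Since also $|\nabla P_tu|\le1$, it follows that
\begin{equation}\label{var}
\operatorname{Var}u(x+Y_t)=2\int_0^tP_{t-\tau}|\nabla P_\tau u|^2(x)\,d\tau\le C\min\{t,\sqrt{Nt}\}.
\end{equation}

\textbf{Step 2:} \emph{The bound for $H$.} Let $\Lambda=\sup H\in(0,\infty)$ and $m(t)=\|u-P_tu\|_\infty$. By \eqref{rep} and Step 1,
\begin{equation}\label{mt}
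m(t)\le C\Lambda t^s,\qquad\|P_tu-P_{2t}u\|_\infty\le Ct^s\|P_tH\|_\infty\le CN^s.
\end{equation}
Let $T=N\Lambda^{-1/s}$. Then $m(t)\le CN^s(t/T)^s$ for $t\le T$. Summing over dyadic times, $m(t)\le CN^s(t/T)^{1/4}$ for $t\ge T$. Since $\E\delta_t^2\le\operatorname{Var}u(x+Y_t)+m(t)^2$, \eqref{sub} and \eqref{var} give
\[ \Lambda\le CN^\e+C\e N^{2s}T^{-s}\le C+C\eta\Lambda. \]
Hence $\Lambda\le C$ for small $\eta$, which proves 1). Using \eqref{mt} again, we get $m(t)\le Ct^s$ for $t\le N$ and $m(t)\le CN^{3/4}t^{1/4}$ for $t\ge N$. Together with \eqref{var}, this proves 2).

\textbf{Step 3:} \emph{Large and small distances.} If $|x-y|=R\ge N$, then \eqref{grad} with $t=R$ gives
\[ |u(x)-u(y)|\le2m(R)+CR\sqrt{N/R}\le CR\sqrt{N/R}, \]
and 3) follows.

For a bounded function $h$, the first and second derivatives of $P_\tau h$ in any unit direction are bounded by $C\tau^{-1/2}\|h\|_\infty$ and $C\tau^{-1}\|h\|_\infty$. Hence the $\mathcal C^{0,1/4}$ seminorm of $\nabla P_\tau H$ is at most $C\tau^{-5/8}$, and that of $\nabla P_1u=P_1\nabla u$ is at most $C$. Since $\int|k_1(\tau)|\tau^{-5/8}d\tau\le C$, assertion 4) follows from \eqref{rep} with $t=1$.
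\end{proof}

We now pass to a local equation. Let $t_0=\e^{13}$ and $v=t_0^{-1}\int_0^{t_0}P_\tau u\,d\tau$.

\begin{lemma}\label{local}
We have $\nabla v=\nabla u+O(\e)$. Moreover, the function $V:=-\Delta v-|\nabla v|^2$ satisfies
\[ |V(x)-V(y)|\le\theta(r):=C\ell+C\eta\sqrt{r/N}\qquad\textup{whenever }|x-y|\le r. \]
\end{lemma}

\begin{proof}
Let $W=\frac12\int_1^\infty\E\delta_t^2\,\nu(dt)$ be the contribution of the long jumps to $H$. The $L^2$ norm of $\delta_t(x)-\delta_t(y)$ is at most $2\min\{|x-y|,\omega(t)\}$. So Lemma \ref{large}, 2) gives
\begin{equation}\label{W}
|W(x)-W(y)|\le C|x-y|^{1/2}\int_1^\infty\omega(t)^{3/2}\nu(dt)\le C\e N^{3/2-s}|x-y|^{1/2}\le C\eta\sqrt{|x-y|/N}.
\end{equation}

Let $t\le t_0$. By Lemma \ref{large}, 4), $\delta_t=-\nabla u\cdot Y_t+O(|Y_t|^{5/4})$. The $L^2$ norm of the remainder is at most $C(Nt)^{5/8}\le C\e\sqrt t$. Hence $\frac12\E\delta_t^2=t|\nabla u|^2+O(\e t)$. For $t_0\le t\le1$ we only use $\E\delta_t^2\le Ct$. Since $\int_0^{t_0}t\,\nu(dt)=1+O(\ell)$ and $\int_{t_0}^1t\,\nu(dt)=O(\ell)$, we obtain
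\begin{equation}\label{HW}
H=|\nabla u|^2+W+O(\ell).
\end{equation}
For $\tau\le t_0$ we have $\E|Y_\tau|^2\le2\e^{12}$. Thus Lemma \ref{large}, 4), \eqref{W} and \eqref{HW} give $P_\tau\nabla u=\nabla u+O(\e)$ and $P_\tau H=H+O(\ell)$. In particular $\nabla v=\nabla u+O(\e)$.

Finally, by \eqref{rep},
\[ -\Delta v=\frac{u-P_{t_0}u}{t_0}=\int_0^\infty\frac{k_{t_0}(\tau)}{t_0}P_\tau H\,d\tau. \]
We split the integral at $t_0$ and at $T=\e^{-3}$. On $(0,t_0)$, the kernel $k_{t_0}/t_0$ is positive with mass $t_0^{-\e}/\Gamma(1+s)=1+O(\ell)$. This part contributes $H+O(\ell)$. On $(t_0,T)$, its absolute value has mass
\[ \frac1{\Gamma(1+s)}\Big(t_0^{-\e}-\frac{T^s-(T-t_0)^s}{t_0}\Big)\le\frac{t_0^{-\e}-sT^{-\e}}{\Gamma(1+s)}=O(\ell). \]
On $(T,\infty)$ its mass is bounded and $P_\tau H\le4(N/T)^s\le4\e$. Therefore $-\Delta v=H+O(\ell)$. By \eqref{HW}, $V=W+O(\ell)$, and the lemma follows from \eqref{W}.
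\end{proof}

The next lemma is the classical semiconvexity argument of stochastic control, see \cite{FS}. What matters here is that it does not involve the dimension.

\begin{lemma}\label{semi}
For all $x\in\RN$ and $|h|=r$, we have $v(x+h)+v(x-h)-2v(x)\ge-2r\sqrt{\theta(r)}$.
\end{lemma}

\begin{proof}
Let $X_t$ solve $dX_t=2b_t\,dt+\sqrt2\,dB_t$ with $X_0=x$, where $b_t=\nabla v(X_t)$ and $B_t$ is a Brownian motion. For $T>0$, set $Z_t=X_t+(1-t/T)h$. By It\^o's formula, the drift of $v(X_t)$ is $|b_t|^2-V(X_t)$. The drift of $v(Z_t)$ is
\[ \nabla v(Z_t)\cdot\Big(2b_t-\frac hT\Big)-|\nabla v(Z_t)|^2-V(Z_t)\le\Big|b_t-\frac{h}{2T}\Big|^2-V(Z_t). \]
Since $Z_T=X_T$ and $\nabla v$ is bounded, we may take expectations and subtract:
\[ v(x)-v(x+h)\le-\frac hT\cdot\E\int_0^Tb_t\,dt+\frac{r^2}{4T}+T\theta(r). \]
We add the same inequality for $-h$ and choose $T=r/(2\sqrt{\theta(r)})$.
\end{proof}

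\begin{proof}[\textbf{Proof of Theorem \ref{T1}, 1)}]
Let $M(r)=\sup\{(v(x+h)-v(x))/r:\ x\in\RN,\ |h|=r\}$. By Lemma \ref{semi},
\[ v(x+h)-v(x-h)\ge2\big(v(x)-v(x-h)\big)-2r\sqrt{\theta(r)}, \]
so that $M(r)\le M(2r)+\sqrt{\theta(r)}$.

Let $J$ be the first integer with $2^J\e^4\ge C_1N$. Then $J\le C\log(1/\e)$. Since $v$ is an average of translates of $u$, it inherits 3) and 4) of Lemma \ref{large}. Hence $M(2^J\e^4)\le1/4$, and $M(\e^4)\ge\sup|\nabla v|-C\e\ge1-C\e$. Summing over $r=2^j\e^4$ with $0\le j<J$, we get
\[ 1-C\e\le\frac14+C\sqrt\ell\,\log(1/\e)+C\sqrt\eta. \]
Since $\e\le\eta$, this is false when $\eta$ is smaller than an absolute constant.
\end{proof}

\subsection{Entire solutions in high dimension}\label{S42} $ $
\medbreak
Let $n=N/2\ge2$. We regard radial functions as functions of $\rho=|x|^2\ge0$, and we write $\sigma=1+\rho$. The constants $C$ are again absolute. We introduce the one-sided operators
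\begin{gather*}
D^su(\rho)=\int_0^\infty(u(\rho)-u(\rho+t))\,\nu(dt),\qquad Ip(\rho)=\frac1{\Gamma(1-s)}\int_0^\infty p(\rho+t)\,t^{-s}dt,\\
Q(u,v)(\rho)=\frac12\int_0^\infty(u(\rho)-u(\rho+t))(v(\rho)-v(\rho+t))\,\nu(dt),
\end{gather*}
so that $2Q(u,v)=uD^sv+vD^su-D^s(uv)$. We also need two operators built from dilations,
\[ \cA F(\rho)=F(\rho)+\int_0^1(F(\rho)-F(\rho b))j(b)\,db,\qquad\cB F(\rho)=\int_0^\infty F(\rho e^{-z})\beta(z)\,dz, \]
where
\[ j(b)=\frac{s\,\Gamma(n)}{\Gamma(1-s)\Gamma(n+s)}\,b^{n+s-1}(1-b)^{-1-s},\qquad\beta(z)=\frac{\Gamma(n+s)}{\Gamma(n)\Gamma(s)}\,e^{-nz}(1-e^{-z})^{s-1}. \]
Euler's Beta integral shows that $\cA\rho^k=\alpha_k\rho^k$ and $\cB\rho^k=\alpha_k^{-1}\rho^k$, with $\alpha_k=\frac{\Gamma(n+s+k)\Gamma(n)}{\Gamma(n+k)\Gamma(n+s)}$. By density of polynomials, $\cA\cB F=F$ for $F\in\mathcal C^1([0,\infty))$.

Our unknown is $p=-du/d\rho$. It is sought in the space
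\[ X=\{p:\ \|p\|:=\|\sigma p\|_{L^\infty(0,\infty)}<\infty\}. \]
For $p\in X$ we let $u_p(\rho)=-\int_0^\rho p$. Then $D^su_p=Ip$ and $|Ip|\le\Gamma(s)\|p\|\sigma^{-s}$. For $p,q\in X$, we define
\[ S(p,q)(\rho)=\int_0^1\big(u_p(\rho b)-u_p(\rho)\big)\,Iq(\rho b)\,j(b)\,db. \]

\begin{lemma}\label{factor}
Let $\gamma=4^s\Gamma(n+s)/\Gamma(n)$. For $p\in\mathcal C_0^\infty([0,\infty))$ and $u=u_p$,
\[ \sLap u-\Ds(u)=\gamma\,\cA\big(Ip-Q(u,u)-\cB S(p,p)\big). \]
\end{lemma}

\begin{proof}
We use the factorization $\sLap=\gamma\cA D^s$ on radial functions, which goes back to Rubin \cite{Rubin}. It can be checked as follows. One has $\sLap e^{-\rho}=\gamma\sum_k\alpha_k(-\rho)^k/k!$, see for instance \cite{DKK}, and $D^se^{-\rho}=e^{-\rho}$. So the factorization holds for $e^{-\rho}$ and, by scaling, for every polynomial in $e^{-\rho}$. Such polynomials approximate $u$ and $u^2$ uniformly together with two derivatives, so it holds for these functions too.

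Let $F=D^su=Ip$. Since $\frac12D^s(u^2)=uF-Q(u,u)$, we obtain
\[ \gamma^{-1}\Ds(u)=u\,\cA F-\cA(uF)+\cA Q(u,u)=S(p,p)+\cA Q(u,u). \]
It remains to write $S=\cA\cB S$.
\end{proof}

So we have to solve $Ip=Q(u_p,u_p)+\cB S(p,p)$. The next two lemmas invert $I$ on each term of the right-hand side. We define
\begin{gather*}
\cV(p,q)(\rho)=\frac{\sin\pi s}{2\pi}\int_0^\infty\!\!\int_0^\infty\frac{p(\rho+a)\,q(\rho+b)}{\max\{a,b\}}\Big(\frac{|a-b|}{\min\{a,b\}}\Big)^{1-s}da\,db,\\
\vartheta(\xi)=\xi^s+(1-\xi)^s-1,\qquad\frac1A=\frac12\int_0^1\frac{\vartheta(\xi)}{\xi(1-\xi)}\,d\xi.
\end{gather*}

\begin{lemma}\label{LV}
We have $C^{-1}\le(1-s)A\le C$. Moreover, for $p,q\in X$:
\begin{itemize}
\item[1)] $I\cV(p,q)=Q(u_p,u_q)$.
\item[2)] $A\cV(\sigma^{-1},\sigma^{-1})=\sigma^{-1}$ and $A\|\cV(p,q)\|\le\|p\|\|q\|$.
\item[3)] The operator $p\mapsto p-2A\cV(p,\sigma^{-1})$ on $X$ has a linear right inverse $\mathcal J$ of norm at most $C$.
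\end{itemize}
\end{lemma}

\begin{proof}
1) By Fubini's theorem,
\[ Q(u_p,u_q)(\rho)=\frac{1}{2\Gamma(1-s)}\iint p(\rho+a)\,q(\rho+b)\max\{a,b\}^{-s}da\,db. \]
The kernel of $I\cV$ is the same. This follows from Euler's integral
\[ \int_0^m\frac{t^{s-1}(m-t)^{-s}}{t+l}\,dt=\frac{\pi}{\sin\pi s}\,l^{s-1}(m+l)^{-s}, \]
applied with $m=\min\{a,b\}$ and $l=|a-b|$.

\medbreak
2) We apply 1) to exponentials, for which $D^se^{-\kappa\rho}=\kappa^se^{-\kappa\rho}$ and $Ie^{-\kappa\rho}=\kappa^{s-1}e^{-\kappa\rho}$. This gives
\[ 2\cV(e^{-\kappa\sigma},e^{-\kappa'\sigma})=\frac{\kappa+\kappa'}{\kappa\kappa'}\,\vartheta\Big(\frac{\kappa}{\kappa+\kappa'}\Big)e^{-(\kappa+\kappa')\sigma}. \]
We integrate in $\kappa'\in(0,\infty)$ and substitute $\xi=\kappa/(\kappa+\kappa')$. Regarding $p$ as a function of $\sigma$, we obtain
\[ 2\cV(p,\sigma^{-1})=\int_0^1\frac{\vartheta(\xi)}{(1-\xi)\xi^2}\,p(\sigma/\xi)\,d\xi \]
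for $p=e^{-\kappa\sigma}$. Both sides integrate $p$ against positive measures. By uniqueness of the Laplace transform, the identity holds for all $p\in X$.

Write $\sigma p=h(y)$ with $y=\log\sigma\ge0$. Then the operator $p\mapsto2A\cV(p,\sigma^{-1})$ becomes
\begin{equation}\label{conv}
h\mapsto\int_0^\infty\pi_s(z)h(y+z)\,dz,\qquad\pi_s(z)=A\,\frac{\vartheta(e^{-z})}{1-e^{-z}},\qquad\int_0^\infty\pi_s=2.
\end{equation}
Taking $h\equiv1$ gives the identity in 2). The inequality follows because the kernel of $\cV$ is positive.

\medbreak
3) The function $\vartheta$ is strictly concave and $\vartheta(1)=0$. So $\vartheta(\xi)/(1-\xi)$ is strictly increasing, and $\pi_s$ is strictly decreasing. Hence $\int_0^\infty\pi_s(z)\sin(\tau z)\,dz\ne0$ for every real $\tau\ne0$. Since $\int\pi_s=2$, the Fourier transform of $\pi_s$ never takes the value $1$. By Wiener's lemma, $\delta_0-\pi_s$ is invertible in the convolution algebra $\R\delta_0+L^1(\R)$.

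To obtain uniform bounds, note that $0\le\vartheta(\xi)/(1-s)\le C(\xi(1-\xi))^{1/3}$. As $s\to1$, this quotient tends to the strictly concave function $-\xi\log\xi-(1-\xi)\log(1-\xi)$. So $(1-s)A\in(0,\infty)$ and $\pi_s\in L^1$ extend continuously to $s\in[1/2,1]$, and the previous argument applies on the whole interval. By compactness, $(1-s)A$ is bounded above and below, and the inverses are uniformly bounded.

Finally, the values of \eqref{conv} for $y>0$ only involve the values of $h$ on $(0,\infty)$. Hence $\mathcal J$ is obtained by extending by zero, inverting on $\R$, and restricting to $(0,\infty)$.
\end{proof}

\begin{lemma}\label{LR}
There is a bilinear map $\cR:X\times X\to X$ such that $I\cR(p,q)=\cB S(p,q)$ and
\[ \|\cR(p,q)\|\le\frac{C}{(2s-1)\,n^{s}}\,\|p\|\|q\|. \]
\end{lemma}

\begin{proof}
Let $\|p\|=\|q\|=1$, $\e=1-s$ and $w(\rho)=\rho\,\sigma^{-1-s}$. Note that $w(\rho e^z)\le e^{|z|}w(\rho)$. Since $1+\rho b\ge b\sigma$, we have
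\[ |u_p(\rho b)-u_p(\rho)|\le\frac{\rho(1-b)}{b\sigma},\qquad|Iq(\rho b)|\le C(b\sigma)^{-s}. \]
By log-convexity of $\Gamma$,
\[ \int_0^1(1-b)b^{-1-s}j(b)\,db=\frac{s\,\Gamma(n)\Gamma(n-1)}{\Gamma(n+s)\Gamma(n-s)}\le\frac{1}{n-1}. \]
Hence $|S(p,q)|\le Cw/n$.

Let $G=\cB S(p,q)$. The density $\beta$ is decreasing, $\int e^z\beta\le2$, and $\int_0^h\beta\le C(nh)^s$ for $h\le1/n$. Therefore $|G|\le Cw/n$ and, for $0<h\le1/n$,
\[ |G(\rho e^h)-G(\rho)|\le\frac{Cw(\rho)}{n}\Big(\int_0^h\beta+\int_0^\infty e^z\big(\beta(z)-\beta(z+h)\big)dz\Big)\le\frac{Cw(\rho)}{n}(nh)^s. \]
We define $\cR(p,q)$ as the Marchaud derivative of order $\e$ of $G$:
\[ \cR(p,q)(\rho)=\frac{\e}{\Gamma(s)}\int_0^\infty\frac{G(\rho)-G(\rho+t)}{t^{1+\e}}\,dt. \]
For $t\le\rho/n$, the numerator is at most $Cn^{-1}w(\rho)(nt/\rho)^s$. For $\rho/n\le t\le\rho$, it is at most $Cn^{-1}w(\rho)$. For $t\ge\rho$, it is at most $Cn^{-1}(w(\rho)+t(\sigma+t)^{-1-s})$. Since $s-\e=2s-1>0$, it follows that
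\[ |\cR(p,q)(\rho)|\le\frac{C}{2s-1}\,\frac{w(\rho)}{n}\Big(\frac n\rho\Big)^{\e}+\frac Cn\int_0^\infty\frac{t^{-\e}\,dt}{(\sigma+t)^{1+s}}\le\frac{C}{(2s-1)\,n^s\,\sigma}. \]

The same bound holds when the integral defining $\cR$ is restricted to $t>\delta$. Applying $I$ to this truncated integral gives $\int_0^\infty\mathcal K(t)G(\rho+\delta t)\,dt$, where $\mathcal K$ is a fixed probability density \cite[Section 6.1]{SKM}. Letting $\delta\to0$, we conclude that $I\cR(p,q)=G$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}, 2)}]
We look for a solution of $p=\cV(p,p)+\cR(p,p)$ of the form $p=A(\sigma^{-1}+h)$. By Lemma \ref{LV}, it is enough to solve
\[ h=\mathcal J\big[A\cV(h,h)+A\cR(\sigma^{-1}+h,\sigma^{-1}+h)\big]. \]
The norms of $\mathcal J$ and $A\cV$ are bounded by absolute constants. By Lemma \ref{LR}, the norm of $A\cR$ is at most $C/((2s-1)(1-s)n^s)\le C/C_0$. If $C_0$ is large enough, the right-hand side is therefore a contraction of a ball $\{\|h\|\le r_0\}$, for some absolute $r_0\le1/2$. Its fixed point gives $p\in X$ with
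\[ \frac{A}{2\sigma}\le p\le\frac{3A}{2\sigma},\qquad Ip=Q(u_p,u_p)+\cB S(p,p). \]
The function $U(x)=u_p(|x|^2)$ satisfies \eqref{U}, so that $U\in\cL$ and $\Ds(U)$ is bounded.

It remains to check that $U$ solves \eqref{E}. Take $p_k\in\mathcal C_0^\infty([0,\infty))$, bounded in $X$, with $p_k\to p$ a.e., and let $u_k=u_{p_k}$. By dominated convergence,
\[ E_k:=Ip_k-Q(u_k,u_k)-\cB S(p_k,p_k)\to0 \]
pointwise and boundedly. In the same way, $\sLap u_k-\Ds(u_k)\to\sLap U-\Ds(U)$ in the sense of distributions.

Let $\varphi(|x|^2)$ be a radial test function, and set $\psi(\rho)=\varphi(\rho)\rho^{n-1}$. By Lemma \ref{factor}, the pairing of $\sLap u_k-\Ds(u_k)$ with $\varphi$ is a fixed multiple of $\int_0^\infty E_k\,\cA^*\psi\,d\rho$, where
\[ \cA^*\psi(\rho)=\psi(\rho)+\int_0^1\big(\psi(\rho)-b^{-1}\psi(\rho/b)\big)j(b)\,db. \]
This function is bounded and has bounded support, so the pairing tends to zero. Thus $U$ is a regular solution of \eqref{E}. It is smooth by Lemma \ref{boot}.
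\end{proof}

\section{Proofs of Theorems \ref{T2} and \ref{T3}}\label{S5}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
Let $N<N_*(s)$, and fix a finite $q_0\in(N/2s,q]$. By Proposition \ref{blow}, $\|\Ds(u)\|_{L^{q_0}(B_1)}$ is bounded by a constant with the stated dependence. By scaling and covering, the same holds on $B_{3/2}$. Now 1) follows from Lemma \ref{boot}. Assertion 2) follows from \eqref{scal}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
1) Since $\Omega$ is Lipschitz and $u$ vanishes outside $\Omega$,
\begin{equation}\label{kill}
\Ds(u)(y)\ge\frac{u(y)^2}{2}\int_{\RN\setminus\Omega}K(y-z)\,dz\ge C^{-1}d(y)^{-2s}u(y)^2,\qquad y\in\Omega.
\end{equation}
Let $\Lambda=\|u\|_\infty$, fix $x\in\Omega$, and set $r=\frac12\min\{d(x),(1+\Lambda)^{-1/2s}\}$. The function $u(x+r\,\cdot)$ solves \eqref{eq} in $B_2$. Its datum $r^{2s}(cu+\lambda f)(x+r\,\cdot)$ is bounded in $L^m(B_2)$, independently of $\Lambda$ and $x$. By Theorem \ref{T2},
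\[ \operatorname*{osc}_{B_r(x)}u\le C,\qquad(\Ds(u))_{B_r(x)}\le Cr^{-2s}. \]
By \eqref{kill}, $(u^2)_{B_r(x)}\le C(d(x)/r)^{2s}\le C(1+\Lambda)$. Hence $|u(x)|\le C(1+\Lambda)^{1/2}$. Taking the supremum over $x$, we get $\Lambda\le C$.

\medbreak
2) We may assume that $0\in\Omega$. Let $\chi\in\mathcal C_0^\infty(\Omega)$ be equal to $1$ on some ball $B_{2\delta}$. With $U$ as in Theorem \ref{T1}, set
\[ w_k(x)=U(kx)-U(ke_1),\qquad u_k=\chi w_k,\qquad f_k=\sLap u_k-\Ds(u_k). \]
By \eqref{U}, we have $|\nabla w_k|\le C/|x|$, $|w_k|\le C|\log|x||$ and $u_k(0)\to\infty$.

Let $x\in B_\delta$. We subtract from $f_k(x)$ the equation \eqref{phi} for $w_k$. This gives
\[ f_k(x)=\int_{|y|\ge2\delta}\big(w_k(y)-u_k(y)\big)\Big(1-w_k(x)+\frac{w_k(y)+u_k(y)}{2}\Big)K(x-y)\,dy, \]
so that $|f_k(x)|\le C(1+|\log|x||)$. On $\Omega\setminus B_\delta$, the functions $\Ds(u_k)$ and $\Ds(w_k)$ are uniformly bounded. So is
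\[ \sLap u_k=\chi\,\Ds(w_k)+w_k\sLap\chi-\int(\chi(x)-\chi(y))(w_k(x)-w_k(y))K(x-y)\,dy. \]
Hence $|f_k|\le C(1+|\log|x||)$ in $\Omega$, and the result follows.
\end{proof}

\begin{remark}\label{annulus}
For radial solutions in an annulus, Theorem \ref{T2}, 1) holds on the balls contained in the annulus, and Theorem \ref{T3}, 1) holds, in \emph{every} dimension. Indeed, in that case Proposition \ref{blow} would produce a non-constant entire solution depending on one variable, and there is none.
\end{remark}

\section{Proofs of Theorem \ref{T4} and Proposition \ref{P5}}\label{S6}

\begin{proof}[\textbf{Proof of Proposition \ref{P5}}]
Fix $\varphi\in\mathcal C_0^\infty(\Omega)$ with $\int f\varphi^2>0$. By \eqref{kill}, $u^2\le C\,\Ds(u)$ in $\Omega$. Hence $|cu|\le\frac{\mu_1}{2}\Ds(u)+C$. Lemma \ref{energy} then gives $\lambda\int f\varphi^2\le\frac2{\mu_1}\mathcal E(\varphi)+C\int\varphi^2$.
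\end{proof}

The bound of Theorem \ref{T3} does not give compactness near $\partial\Omega$. For instance, $2\cdot\mathbf 1_\Omega$ satisfies $\sLap u=\Ds(u)$ at every point of $\Omega$, because $\phi(2)=0$. We therefore need a second Liouville theorem.

\begin{lemma}\label{half}
There is an absolute constant $s_0\in(3/4,1)$ with the following property. Let $s\ge s_0$, and let $v:\R\to\R$ vanish on $(-\infty,0]$ and be smooth on $(0,\infty)$. Assume that, for some $M>0$ and all $x>0$,
\[ \sLap v=\Ds(v),\qquad|v(x)|+x^{2s}\,\Ds(v)(x)\le M\min\{1,x^{2/3}\}. \]
Then $v\equiv0$.
\end{lemma}

\begin{proof}
Let $s>3/4$ and $\e=1-s$. The constants $C$ are absolute, and $C^{-1}\e\le a_{1,s}\le C\e$. We use two explicit formulas, see \cite{BBK,DKK}. First, for $x>0$,
\[ \sLap\sqrt{x_+}=\kappa_sx^{1/2-2s},\qquad\kappa_s=\pi^{-1}\Gamma(\tfrac32)\Gamma(2s-\tfrac12)\sin\big(\pi(s-\tfrac12)\big)\ge C^{-1}. \]
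Second, the Green function of the half-line is
\begin{equation}\label{green}
G(x,z)=(x\wedge z)^s(x\vee z)^{s-1}\,\Phi\Big(s,\frac{x\wedge z}{x\vee z}\Big),\qquad\Phi(s,r)=\frac1{\Gamma(s)^2}\int_0^1(1-t)^{s-1}(1-rt)^{s-1}dt.
\end{equation}
The function $\Phi$ is positive and continuous on $[3/4,1]\times[0,1]$.

The first formula has the following consequence. Let $h$ vanish on $(-\infty,0]$ and be smooth on $(0,\infty)$. Suppose that $h$ is positive somewhere and that $h(x)/\sqrt x\to0$ at $0$ and at $\infty$. Then, at a maximum point $x_0$ of $h(x)/\sqrt x$,
\begin{equation}\label{touch}
\sLap h(x_0)\ge\kappa_sx_0^{-2s}h(x_0)>0.
\end{equation}
By \eqref{green}, the Green potential of $\Ds(v)$ is bounded by a multiple of $\min\{1,x^{2/3}\}$. Its difference with $v$ is $s$-harmonic in $(0,\infty)$, and hence vanishes by \eqref{touch}. Thus
\begin{equation}\label{vG}
v(x)=\int_0^\infty G(x,z)\,\Ds(v)(z)\,dz\ge0.
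\end{equation}

\textbf{Claim:} \emph{$v\le M_0$, where $M_0\geq1$ is an absolute constant.}

Let $W(x)=\int_0^xz^s\,\Ds(v)(z)\,dz$. By \eqref{vG}, $v\ge C^{-1}x^{s-1}W$. The negative half-line contributes at least $C^{-1}\e x^{-2s}v^2$ to $\Ds(v)$. Therefore $W'\ge C^{-1}\e x^{s-2}W^2$. Integrating $W'/W^2$ from $x$ to $\infty$, we get $W(x)\le Cx^{1-s}$. Then \eqref{vG} and an integration by parts give
\[ v(x)\le Cx^{s-1}W(x)+Cx^s\int_x^\infty\frac{W'(z)}{z}\,dz\le C+Cx^s\int_x^\infty\frac{W(z)}{z^2}\,dz\le C, \]
which proves the claim.

\medbreak
By \eqref{green}, there is an absolute $\kappa>0$ such that $G(y,z)\ge(1-\frac1{3M_0})G(x,z)$ for all $z$ whenever $|y-x|\le\kappa x$. So \eqref{vG} gives $v(x)-v(y)\le1/3$ for such $y$.

Let $h=e^{2v}-1$ and write $\delta=v(x)-v(y)$. By \eqref{phi},
\[ \sLap h(x)=e^{2v(x)}\int_\R\big(1-e^{-2\delta}-2\delta+\delta^2\big)K(x-y)\,dy. \]
The bracket is a concave function of $\delta\le1/3$ that vanishes to second order at $0$. Hence it is non-positive for $\delta\le1/3$. It is at most $M_0^2$ for $1/3<\delta\le M_0$. Moreover, $\delta>1/3$ forces both $|y-x|>\kappa x$ and $v(x)>1/3$, and the latter implies $e^{2v(x)}\le Ch(x)$. Consequently
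\[ \sLap h\le C\e\,x^{-2s}h\quad\textup{in }(0,\infty). \]
If $\e$ is small enough, this contradicts \eqref{touch} unless $h\equiv0$.
\end{proof}

We now assume the hypotheses of Theorem \ref{T4}, with $s_0$ given by Lemma \ref{half}. For $0<\theta<s$, let $X_\theta$ be the Banach space of radial functions $u\in\mathcal C(\RN)\cap\mathcal C^1(\Omega)$ that vanish outside $\Omega$ and satisfy
\[ \|u\|_\theta:=\sup_\Omega d^{1-\theta}|\nabla u|<\infty. \]
Then $X_\theta\subset\mathcal C^{0,\theta}(\RN)$. Splitting the integral defining $\Ds(u)(x)$ at $|x-y|=d(x)/2$, we find
\begin{equation}\label{DX}
\Ds(u)\le C\|u\|_\theta^2\,d^{2\theta-2s}.
\end{equation}
Let $\mathcal G$ be the Green operator of $\sLap$ in $\Omega$. It satisfies $\mathcal G[d^{\theta-2s}]\le Cd^\theta$ for $0<\theta<s$, see \cite[Theorem 3.4]{AGV}. Together with the interior estimates of Section \ref{S2}, this gives, for radial $h$,
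\begin{equation}\label{GX}
\|\mathcal Gh\|_\theta\le C\sup_\Omega d^{2s-\theta}|h|,
\end{equation}
as well as a bound for $\mathcal Gh$ in $\mathcal C^{1,\alpha}_{\rm loc}(\Omega)$. By \eqref{DX}, and by \eqref{GX} with $\theta=3/4$, the quadratic map
\[ \mathcal T(u)=\mathcal G[cu+\mu\Ds(u)] \]
is continuous and compact on $X_{2/3}$.

\begin{lemma}\label{apriori}
The set of pairs $(t,u)\in[0,\infty)\times X_{2/3}$ such that $u=\mathcal T(u)+t\,\mathcal G[1]$ is bounded.
\end{lemma}

\begin{proof}
Proposition \ref{P5} with $f\equiv1$ bounds $t$. By Theorems \ref{T2} and \ref{T3} and Remark \ref{annulus},
\begin{equation}\label{inner}
|u|\le C,\qquad|\nabla u|\le Cd^{-1},\qquad\Ds(u)\le Cd^{-2s}.
\end{equation}
Suppose that there are solutions $u_k$ with $\|u_k\|_{2/3}=r_k^{-2/3}$ and $r_k\to0$. By \eqref{DX} and \eqref{inner},
\begin{equation}\label{Dk}
\Ds(u_k)\le Cd^{-2s}\min\{1,(d/r_k)^{4/3}\}\le Cr_k^{-3/4}d^{3/4-2s}.
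\end{equation}
So \eqref{GX} gives $\|u_k\|_{3/4}\le Cr_k^{-3/4}$. Choose $x_k\in\Omega$ almost attaining $\|u_k\|_{2/3}$, and let $d_k=d(x_k)$. Then
\[ \tfrac12(d_k/r_k)^{2/3}\le d_k|\nabla u_k(x_k)|\le C\min\{1,(d_k/r_k)^{3/4}\}. \]
Hence $d_k/r_k$ stays between two positive constants.

Let $z_k\in\partial\Omega$ be a point closest to $x_k$, and set $v_k=u_k(z_k+r_k\,\cdot)$. These functions are bounded in $\mathcal C^{0,2/3}(\RN)$. They are also locally bounded in $\mathcal C^{1,\alpha}$ inside the rescaled domains. A subsequence converges to a function $v$ that vanishes outside a half-space and, by radial symmetry, depends only on the normal variable. We have $v\not\equiv0$, since $r_k|\nabla u_k(x_k)|$ is bounded away from zero.

In the half-space, $\sLap v=\bar\mu\,\Ds(v)$ for some constant $\bar\mu>0$, and $v$ is smooth by Lemma \ref{boot}. By \eqref{inner} and \eqref{Dk}, $\bar\mu v$ satisfies the hypotheses of Lemma \ref{half}. This is a contradiction.
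\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T4}}]
By Lemma \ref{apriori} and homotopy in $t$, the Leray--Schauder degree of $\mathrm{Id}-\mathcal T$ on a large ball of $X_{2/3}$ is zero. The derivative of this map at the origin is $u\mapsto u-\mathcal G[cu]$, which is invertible by the eigenvalue condition. So the degree on a small ball is $\pm1$. Both degrees are unchanged when $\lambda\mathcal G[f]$ is added to $\mathcal T$, provided that $|\lambda|$ is small. Hence \eqref{P} has a solution inside the small ball and another one outside it.

By \eqref{DX} and \eqref{GX}, both solutions belong to $X_\theta$ for every $\theta<s$. Using \eqref{DX} again, $\Ds(u)\in L^q(\Omega)$ for every $q<\infty$. In particular $u\in H^s(\RN)$.
\end{proof}

\section{Further remarks and open problems}\label{S7}

\subsection{Further remarks} $ $
\begin{itemize}
\item[1)] The change $u\mapsto-u$ reverses the sign of $\mu$. Hence Theorems \ref{T1} and \ref{T2} also apply to $\sLap u+\Ds(u)=g$, which is the form in which the maximal regularity problem is usually stated.
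\item[2)] Theorems \ref{T1} and \ref{T2} show that the limits $s\to1$ and $N\to\infty$ do not commute. In a fixed dimension, the Liouville theorem and maximal regularity hold for all $s$ close to $1$. For a fixed $s<1$, they fail in all large dimensions.
\end{itemize}

\subsection{Open problems} $ $
\begin{itemize}
\item[1)] We have determined the order of $N_*(s)$, but not its value. Does $(1-s)N_*(s)$ converge as $s\to1$? Is there a non-constant \emph{radial} solution of \eqref{E} in dimension $N_*(s)$?
\item[2)] Does Theorem \ref{T4} hold in general domains, or for all $s>1/2$? Our proof reduces the behaviour near the boundary to a problem on the half-line, and it uses there that $s$ is close to $1$.
\item[3)] The range $s\le1/2$ is not treated here. In that range even the one-dimensional Liouville theorem needs a different argument when $s<1/2$.
\end{itemize}

\end{document}
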